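# Asymptotics and efficient computation of the partition function for perfect matchings in a hypergraph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the partition function of perfect matchings for non-negative weights on the $k$-subsets of a $km$-element set. For weights within a constant factor of each other, Barvinok and Samorodnitsky determined it up to a factor polynomial in $m$. For every $k$, we obtain a determinantal formula with relative error $O(1/m)$ and a deterministic fully polynomial approximation scheme. The formula allows zero weights, subject to an aperiodicity condition, and an additive version of the algorithm does not need even that. As applications, we find the asymptotic number of perfect matchings in hypergraphs above the Dirac threshold, and show that for $k\ge3$ the threshold for efficient approximate counting is at minimum codegree $1/k$ times the number of vertices.

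## 1. Introduction and main results

Throughout, $k\ge2$ is a fixed integer and $V$ is a set of $n=km$ vertices. A *$k$-uniform hypergraph* is a family of $k$-subsets of $V$, called *edges*. A *matching* is a family of pairwise disjoint edges, and it is *perfect* if it covers $V$.

The letter $H$ stands either for the complete hypergraph $\binom Vk$ or for the complete $k$-partite hypergraph $V_1\times\dots\times V_k$ with parts of size $m$. In the first case we put $V_1=\dots=V_k=V$. We write $x^S=\prod_{v\in S}x_v$ and denote the unit circle by $\mathbb T$.

**(1.1) Partition function.** A *weight* $Z=\{z_S\}$ assigns a non-negative number to each edge of $H$. Its *partition function* is
$$P(Z)=\sum z_{S_1}\cdots z_{S_m},$$
summed over the perfect matchings $\{S_1,\dots,S_m\}$ of $H$. For $k=2$ this is a hafnian or a permanent.

As in [BS11], a weight is *$k$-stochastic* if $\sum_{S\ni v}z_S=1$ for all $v$. It is *$\alpha$-balanced* if it is positive and all ratios $z_S/z_{S'}$ are at most $\alpha$. The main theorem of [BS11] says that $P(Z)=m^{O(1)}e^{-(k-1)m}$ if $Z$ has both properties.

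**(1.2) Bounded and aperiodic weights.** Let $Z^0$ be the uniform $k$-stochastic weight, equal to $z^0=m/|H|$ on every edge. For $\alpha\ge1$, we call $Z$ *$\alpha$-bounded* if $z_S\le\alpha z^0$ for all $S$. For $0<\kappa\le1$, we call $Z$ *$\kappa$-aperiodic* if
$$\sum_{S\in H}z_S\,|1-x^S|^2\ \ge\ \kappa\sum_{S\in H}z^0\,|1-x^S|^2\qquad\text{for all }x\in\mathbb T^V.$$
A $k$-stochastic $\alpha$-balanced weight is $\alpha$-bounded and $\alpha^{-1}$-aperiodic.

We define symmetric $n\times n$ matrices $A$ and $J$ and a number $c_H$. Let $A_{uv}=\sum_{S\ni u,v}z_S$ for $u\ne v$, and $A_{vv}=0$.

- If $H=\binom Vk$, all entries of $J$ equal $(k-1)/n$, and $c_H=\sqrt k$.
- If $H$ is $k$-partite, $J_{uv}=1/m$ for $u,v$ in different parts, $J_{uv}=0$ otherwise, and $c_H=(2\pi m)^{(k-1)/2}$.

Finally, let
$$B(Z)=I+A-J.$$

**(1.3) Theorem.** *Fix $k$, $\alpha$ and $\kappa$. For all sufficiently large $m$ and every $k$-stochastic, $\alpha$-bounded and $\kappa$-aperiodic weight $Z$ on $H$,*
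$$P(Z)=\left(1+O\!\left(\frac1m\right)\right)\frac{c_H\,e^{-(k-1)m}}{\sqrt{\det B(Z)}},\qquad\text{and}\qquad e^{-O(1)}\le\det B(Z)\le1.$$

Stirling's formula for $P(Z^0)$ in the partite case shows that the order of the error is optimal. We will also see that $\det B(Z)\le\det B(Z^0)$. Hence these weights satisfy an asymptotic van der Waerden inequality, $P(Z)\ge(1-O(1/m))P(Z^0)$.

Aperiodicity cannot be omitted. Section 1.4 of [BS11] exhibits two bounded $k$-stochastic weights with $P(Z)=0$. In each of them, some $x\in\{\pm1\}^V$ has $x^S=1$ on the support of $Z$ but not on all of $H$. Our second main result needs no such condition.

**(1.4) Theorem.** *Fix $k$ and $\alpha$. There is a deterministic algorithm which, given a $k$-stochastic $\alpha$-bounded weight $Z$ and $0<\epsilon<1$, computes $e^{(k-1)m}P(Z)$ within an additive error $\epsilon$ in time $(n/\epsilon)^{O(1)}$.*

By an *FPTAS* we mean a deterministic algorithm that achieves relative error $\epsilon$ in time polynomial in the input size and $1/\epsilon$. Theorem 1.4 gives an FPTAS for every class of bounded $k$-stochastic weights on which $e^{(k-1)m}P(Z)$ is either $0$ or at least $n^{-O(1)}$. The exponents in our running times are very large, and we make no claim of practicality.

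**(1.5) Scaling.** Let $W=\{w_S\}$ be an $\alpha$-balanced weight. By Theorem 3.1 and Lemma 4.1 of [BS11], there are $\lambda_v>0$ such that $z_S=\lambda^Sw_S$ is $k$-stochastic and $\alpha^{k+1}$-balanced. The weight $Z$ and the number $\zeta=\sum_v\ln\lambda_v$ are found by convex optimization, and $P(W)=e^{-\zeta}P(Z)$. Theorems 1.3 and 1.4 therefore give the following sharpening of Theorem 1.6 of [BS11].

**(1.6) Corollary.** *Fix $k$ and $\alpha$. For $\alpha$-balanced weights $W$ we have*
$$P(W)=\left(1+O\!\left(\frac1m\right)\right)\frac{c_H\,e^{-\zeta-(k-1)m}}{\sqrt{\det B(Z)}}\qquad\text{as }m\to\infty,$$
*and there is an FPTAS for $P(W)$.*

**(1.7) Comparison with earlier work.** For permanents, the formula of Theorem 1.3 is due to McCullagh [Mc14]. For $k=2$, randomized approximation schemes are given in [J+04] for bipartite graphs and in the preprint [Op26] for all graphs. Barvinok [Ba17] gave deterministic quasi-polynomial algorithms for balanced permanents and hafnians.

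The closest work is that of Yi [Yi26], also for $k=2$. For balanced weights on graphs of minimum degree at least $(1/2+\gamma)n$, and for the bipartite analogue, it gives an FPTAS. It also determines the hafnian within a constant factor, through a Gaussian determinant. The method uses a Gaussian representation special to $k=2$ and a spectral gap. Theorem 1.4 needs no gap. With the van der Waerden bound [Eg81], [Fa81], it gives an FPTAS for permanents of all $m\times m$ doubly stochastic matrices with entries $O(1/m)$.

For $k\ge3$, the quasi-polynomial algorithm of [Ba17] applies to $k$-partite weights with $\alpha$ below an explicit constant depending on $k$. For general $\alpha$ we know of no earlier improvement on the polynomial factor of [BS11]. Kwan, Safavi and Wang [K+26], extending [CK09], counted perfect matchings above the Dirac threshold within a factor $e^{o(n)}$. Sharp asymptotics in a different, sparse setting, that of quasirandom Latin squares, appear in [E+23].

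**(1.8) A probabilistic interpretation.** Let $X_S$ be independent Poisson variables with means $z_S$, and let $Y_v=\sum_{S\ni v}X_S$. The vector $Y$ has covariance matrix $I+A$, and $P(Z)=e^m\Pr(Y_v=1\text{ for all }v)$. For $H=\binom Vk$, Theorem 1.3 reads
$$\Pr(Y_v=1\text{ for all }v)=\left(1+O\!\left(\frac1m\right)\right)\frac{k\,e^{-n}}{\sqrt{\det(I+A)}}.$$
The factor $k$ reflects the divisibility of $\sum_vY_v$ by $k$. Aperiodicity is the usual condition on the characteristic function in a local limit theorem.

Section 2 contains the applications. Sections 3 and 4 develop the tools, and Section 5 proves Theorems 1.3 and 1.4.

**(1.9) Notation.** Implied constants depend only on the parameters declared fixed, and $n$ is always sufficiently large. Our algorithms use real data only to precision $(\epsilon/n)^{O(1)}$, so they apply to weights obtained by scaling. We write $t_+=\max(t,0)$, $\partial_v=\partial/\partial x_v$ and $D_v=x_v\partial_v$. The all-ones vector is $\mathbf 1$, and products of vectors are coordinatewise.

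The coefficient of $x^U$ in a power series $G$ is $[x^U]G$. Thus
$$P(Z)=[x^V]e^f,\qquad\text{where }f(x)=\sum_Sz_Sx^S.$$
Since $[x^V]D_uG=[x^V]G$, all polynomials $g,h$ satisfy
$$[x^V]\big(gD_uh-g+D_ug\big)e^h=0.\tag{1.9.1}$$
If $p_v$ is a polynomial divisible by $x_v$, then $1-p_v\equiv e^{-p_v}$ modulo $x_v^2$. Hence
$$[x^V]\,e^h\prod_{v\in R}(p_v-1)=(-1)^{|R|}[x^V]\exp\Big(h-\sum_{v\in R}p_v\Big).\tag{1.9.2}$$

## 2. Combinatorial applications

For $G\subset\binom Vk$, let $\operatorname{pm}(G)$ be the number of perfect matchings, and let $\delta_d(G)$ be the least number of edges containing a $d$-set. For $\mu\in\mathbb R^V$, put $\mu(S)=\sum_{v\in S}\mu_v$ and
$$\Psi_G(\mu)=\sum_{S\in G}e^{\mu(S)}-\sum_v\mu_v.$$
Suppose $\Psi_G$ attains its minimum at $\mu$. Define the weight $Z_G$ by $z_S=e^{\mu(S)}$ for $S\in G$ and $z_S=0$ otherwise. It is $k$-stochastic. By Theorem 3.1 of [BS11], it maximizes the entropy $\sum z_S\ln(1/z_S)$ among $k$-stochastic weights supported on $G$. Writing $\operatorname{ent}(G)$ for this maximum, we have
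$$\operatorname{ent}(G)=-\sum_v\mu_v=\min\Psi_G-m,\qquad \operatorname{pm}(G)=e^{\operatorname{ent}(G)}P(Z_G).$$

For $1\le d<k$, the *Dirac threshold* $\alpha_d(k)$ is the infimum of all $a$ such that $\delta_d(G)\ge a\binom{n-d}{k-d}$ forces a perfect matching for large $n=km$. It is at least $1/2$, see [K+26].

**(2.1) Theorem.** *Fix $1\le d<k$ and $\gamma>0$. If $\delta_d(G)\ge(\alpha_d(k)+\gamma)\binom{n-d}{k-d}$, then*
$$\operatorname{pm}(G)=\left(1+O\!\left(\frac1n\right)\right)\sqrt{\frac k{\det B(Z_G)}}\;e^{\operatorname{ent}(G)-(k-1)m}=e^{\operatorname{ent}(G)-(k-1)m+O(1)}.$$
*There is an FPTAS for $\operatorname{pm}(G)$ on this class.*

It was asked in [K+26] how accurately the entropy determines $\operatorname{pm}(G)$. By Theorem 2.1, it does so within a constant factor. The algorithm also works well below the Dirac threshold.

**(2.2) Theorem.** *Fix $k\ge3$ and $\gamma>0$. There is an FPTAS for $\operatorname{pm}(G)$ on hypergraphs with $\delta_{k-1}(G)\ge(1/k+\gamma)n$.*

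The constant $1/k$ is optimal unless $\mathrm P=\mathrm{NP}$, since for every smaller constant it is NP-complete to decide whether $\operatorname{pm}(G)>0$ [Sz13]. In the range of Theorem 2.2, the decision problem was solved in [K+15]. Han [Ha17] solved it also for $\gamma=0$, a case we do not treat.

**(2.3) Lemma.** *Let $G$ be as in Theorem 2.1 or 2.2. Then $\Psi_G$ attains its minimum, $Z_G$ has $z_S=\Theta(n^{1-k})$ for all $S\in G$, and*
$$\sum_v|\mu_v|=O\Big(n^{1-k}\sum_{S\in G}|\mu(S)|\Big)\qquad\text{for all }\mu\in\mathbb R^V.\tag{2.3.1}$$

*Proof.* Put $\Delta=n^{1-k}\sum_{S\in G}\mu(S)_+$. We first show that for some constants $c,C>0$ and all $\mu$,
$$\sum_v\mu_v+c\sum_v|\mu_v|\le C\Delta.\tag{2.3.2}$$

Let $G$ be as in Theorem 2.1. Lemma 3.2 of [K+26] states that $G$ supports a $k$-stochastic weight with $w_S=\Theta(n^{1-k})$ for all $S\in G$. All vertex degrees are at least $(1/2+\gamma)\binom{n-1}{k-1}$. So for any $u,v$ there are $\Omega(n^{k-1})$ sets $T$ with $T\cup u,\,T\cup v\in G$, and for each of them
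$$|\mu_u-\mu_v|\le|\mu(T\cup u)|+|\mu(T\cup v)|.$$
Averaging over $T,u,v$ and using $\sum_v\mu_v=\sum_Sw_S\mu(S)$, we get (2.3.1). Then (2.3.2) follows from
$$\sum_v\mu_v=2\sum_Sw_S\mu(S)_+-\sum_Sw_S|\mu(S)|.$$

Now let $G$ be as in Theorem 2.2, where we may assume $\gamma\le1/4$. Let $X$ consist of the $\lfloor n/(3k)\rfloor$ vertices with the largest $\mu_v$, and $Y$ of the $\lceil(1/k+\gamma/2)n\rceil$ vertices with the smallest. Put
$$a=\min_X\mu,\quad b=\max_Y\mu,\quad\sigma=(k-1)a+b,\quad p=\sum_{v\in X}(\mu_v-a),\quad q=\sum_{v\in Y}(b-\mu_v).$$
Every $(k-1)$-subset of $X$ forms an edge with at least $\gamma n/3$ vertices outside $Y$. So each $v\in X$ lies in $\Omega(n^{k-1})$ edges with $\mu(S)\ge\mu_v-a+\sigma$. This gives $n\sigma_+=O(\Delta)$ and $p+|X|\sigma\le O(\Delta)$. Writing $p=2p-p$, we obtain
$$\sum_v\mu_v\le p-q+\frac{n\sigma}k-\frac{\gamma n}2(a-b)\le-p-q-\frac{n|\sigma|}{3k}-\frac{\gamma n}2(a-b)+O(\Delta).$$
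Since $\sum_v|\mu_v|\le p+q+n(|\sigma|+a-b)$, we get (2.3.2). Applying it to $\mu$ and $-\mu$ gives (2.3.1).

After a translation of $\mu$, minimizing $\Psi_G$ amounts to minimizing $n^{1-k}\sum_{S\in G}e^{\mu(S)}-\sum_v\mu_v$. This function is $O(n)$ at $0$. By (2.3.2) and the inequality $e^t\ge Ct_+-O(1)$, it is at least $c\sum|\mu_v|-O(n)$. So it has a minimum point, at which $\sum|\mu_v|=O(n)$ and
$$n^{1-k}\sum_{S\in G,\,S\ni v}e^{\mu(S)}=1\qquad\text{for all }v.$$
The sum has $\Theta(n^{k-1})$ terms, and the average of $|\mu(S\setminus v)|$ over them is $O(1)$. Jensen's inequality gives $\mu_v\le O(1)$ for all $v$. The same equation then gives $\mu_v\ge-O(1)$. ∎

**(2.4) Proof of Theorem 2.1.** By Lemma 2.3 and Theorems 1.3 and 1.4, it suffices to show that $Z_G$ is $\Omega(1)$-aperiodic. Let $x\in\mathbb T^V$ and $D=\sum_Sz_S|1-x^S|^2$. We have $|x_u-x_v|\le|1-x^{T\cup u}|+|1-x^{T\cup v}|$. Squaring and averaging as above shows that the mean of $|x_u-x_v|^2$ over $u,v\in V$ is $O(D/n)$.

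Choose an edge $S$ with probability $z_S/m$ and, independently, a uniform $k$-set $S'$. Order both at random. Their $i$-th vertices $u_i,v_i$ are independent and uniform, and
$$|1-x^{S'}|\le|1-x^S|+\sum_i|x_{u_i}-x_{v_i}|.$$
So the mean of $|1-x^{S'}|^2$ is $O(D/n)$, as required. ∎

For Theorem 2.2 we use two known results. Call a partition of $V$ into $d$ parts *$\theta$-closed* if, for any $u,v$ in the same part, there are at least $\theta n^\ell$ sets $T$ of size $\ell=2^{k-1}k-1$ such that both $G[T\cup u]$ and $G[T\cup v]$ have perfect matchings. Let $\mathbf i(U)\in\mathbb Z^d$ list the sizes of the intersections of $U$ with the parts. Let $\mathcal L_\theta$ be the lattice generated by the vectors that equal $\mathbf i(S)$ for at least $\theta n^k$ edges $S$.

Fix $k\ge3$, $\gamma>0$ and an integer $q$. Let $\theta>0$ be a sufficiently small constant, and let $\delta_{k-1}(G)\ge(1/k+\gamma)n$.

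**(A)** There is a $\theta$-closed partition with parts of size at least $n/(2k)$ [Ha17, Lemma 2.5].

**(B)** Suppose a $\theta$-closed partition has parts of size at least $n/(3k)$ and $|\mathbb Z^d/\mathcal L_\theta|\le q$. Then $\operatorname{pm}(G)>0$ if and only if some matching $M_0$ of at most $q$ edges has $\mathbf i(V\setminus\bigcup M_0)\in\mathcal L_\theta$. This is [HT20, Theorem 3.1]. Its degree hypothesis holds because codegree $(1/k+o(1))n$ forces a matching of $m-1$ edges [R+09].

**(2.5) Lemma.** *Fix $k\ge3$ and $\gamma>0$. There is $c>0$ with the following property. If $\delta_{k-1}(G)\ge(1/k+\gamma)n$ and $\operatorname{pm}(G)>0$, then for every matching $M$ of at most $cn$ edges, some perfect matching contains all but $O(1)$ edges of $M$.*

*Proof.* Take the partition from (A), so that $d\le2k$. Suppose $\mu$ is constant on the parts and its vector of values is orthogonal to $\mathcal L_\theta$. Then $n^{1-k}\sum_{S\in G}|\mu(S)|=O(\theta)\sum|\mu_v|$, and for small $\theta$, (2.3.1) forces $\mu=0$. Thus $\mathcal L_\theta$ has full rank. By Hadamard's inequality its index is at most $q=k^{2k}$.

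Take $M_0$ from (B), and discard the edges of $M$ that meet $\bigcup M_0$. Among any $q$ elements of $\mathbb Z^d/\mathcal L_\theta$, some non-empty subfamily sums to zero. So after discarding fewer than $q$ further edges, we are left with $M'\subset M$ such that $\mathbf i(\bigcup M')\in\mathcal L_\theta$.

Delete the vertices of $M'$. If $c$ is small, the remaining hypergraph satisfies the hypotheses of (B) with $\gamma/2$ and $\theta/2$, and its lattice contains $\mathcal L_\theta$. The matching $M_0$ then shows that it has a perfect matching. ∎

**(2.6) Proof of Theorem 2.2.** By Lemma 2.3 and Theorem 1.4, it suffices to prove that $\operatorname{pm}(G)>0$ implies
$$\operatorname{pm}(G)\ge n^{-O(1)}e^{\operatorname{ent}(G)-(k-1)m}.\tag{2.6.1}$$
For a $(k-1)$-set $T$, let $N(T)=\{v:T\cup v\in G\}$. Call $U\subset V$ *good* if the density $|N(T)\cap U|/|U|$ is at least $1/k+\gamma/2$ for all $(k-1)$-sets $T\subset U$. We first count nearly perfect matchings, by a random version of the deletion argument of [BS11].

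*Step 1. Deleting an edge.* Let $U$ be good, with $|U|=kl$ and $l$ large. Let $z_S=e^{\mu(S)}$ be the weight $Z_{G[U]}$. Take an edge $E$ of $G[U]$ and put $G'=G[U\setminus E]$. By Lemma 2.3, $\sum_{S\in G',S\ni v}z_S=1-O(1/l)$ for all $v\in U\setminus E$. Also $\sum_{S\in G'}z_S\ge l-k$.

Applying (2.3.1) to $G'$, we get for every $\nu\in\mathbb R^{U\setminus E}$
$$\sum_{S\in G'}z_Se^{\nu(S)}-\sum_v\nu_v\ \ge\sum_{S\in G'}z_S\Big(e^{\nu(S)}-\nu(S)-O\Big(\frac{|\nu(S)|}l\Big)\Big)\ \ge\ l-k-O(1/l).$$
Here we used that $e^t-t-\varepsilon|t|\ge1-O(\varepsilon^2)$ for $0\le\varepsilon\le1/2$. This is a lower bound for $\Psi_{G'}(\mu+\nu)+\sum_{v\in U\setminus E}\mu_v$, so
$$\ln z_E\le\operatorname{ent}(G')-\operatorname{ent}(G[U])+k-1+O(1/l).\tag{2.6.2}$$

*Step 2. Nearly perfect matchings.* Start with $U=V$. While $U$ is good and $l$ exceeds a large constant $l_0$, choose an edge $E$ of $G[U]$ with probability $z_E/l$ and delete its vertices.

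Each vertex is deleted with probability $1/l$. Hence each density is a martingale with increments $O(1/l)$. Consider a stage of the process in which $l$ is halved. By Azuma's inequality, outside an event of probability $l^{O(1)}e^{-\Omega(l^{1/3})}$, the densities of all $T$ present at the start of the stage move by at most $l^{-1/3}$ throughout it. Summing over the stages, we see that for large $l_0$ the process reaches a good set with $l=l_0$ with probability at least $1/2$.

By (2.6.2), each such run has probability at most $n^{O(1)}e^{-\operatorname{ent}(G)+(k-1)m}/m!$. A matching arises from at most $m!$ runs. So the number of matchings with $m-l_0$ edges is at least the right side of (2.6.1).

*Step 3. Completing them.* Let $M$ be a matching with $m-l_0$ edges. Let $c\le1/2$ be given by Lemma 2.5 for $\gamma/2$. Starting with $U=V$, we delete edges of $M$ while keeping $U$ good and $\operatorname{pm}(G[U])>0$.

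In each round, select every edge of $M$ inside $U$ independently with probability $c$. By Hoeffding's inequality, in some outcome the selected edges cover a fraction $c$ of $U$, and of each $N(T)\cap U$ with $T\subset U$, up to $|U|^{2/3}$ vertices. By Lemma 2.5, we can delete all but $O(1)$ of the selected edges and still have a perfect matching.

The round shrinks $U$ by a constant factor and changes the densities by $O(|U|^{-1/3})$. So we can continue until $|U|$ is below a large constant. Thus some perfect matching of $G$ contains all but $O(1)$ edges of $M$. Each perfect matching arises in this way from at most $n^{O(1)}$ matchings $M$, and (2.6.1) follows. ∎

## 3. Regular partitions and a Cauchy inequality

A *form* is a homogeneous polynomial of degree $k$. We write it as
$$h(x)=n\,\mathbf E\,a(v_1,\dots,v_k)\,x_{v_1}\cdots x_{v_k},$$
where $\mathbf E$ averages over tuples of vertices and the *kernel* $a:V^k\to\mathbb C$ is symmetric. For functions on $V^j$ we use the norm $\|\phi\|=(\mathbf E|\phi|^2)^{1/2}$. We also put
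$$\|a\|_*=\max\big|\mathbf E\,a(v_1,\dots,v_k)\phi_1(v_1)\cdots\phi_k(v_k)\big|,$$
with the maximum taken over complex $\phi_i$ with $\|\phi_i\|\le1$.

Given a partition of $V$ into classes, let $\Pi$ be the operator of averaging over the classes. A *box* is a product of classes. Let $\bar a$ be $a$ averaged over the classes in all arguments, and let $a'$ be $a$ averaged in all arguments but the first. The form with kernel $\bar a$ is $\bar h(x)=h(\Pi x)$.

Part (1) of the next lemma is a version of the weak regularity lemma of Frieze and Kannan [FK99]. The point of part (2) is that it has no exceptional vertices.

**(3.1) Lemma.** *Fix $\beta,\eta>0$. Given a real kernel with $|a|\le\beta$, one can find in polynomial time a partition into $O(1)$ classes such that*

1. $\|a-\bar a\|_*\le\eta$;
2. $\mathbf E_{T\in V^{k-1}}|a'(v,T)-\bar a(v,T)|\le\eta$ *for every $v\in V$.*

*Proof.* Let $\theta>0$ be small. Regard $a$ as an integral operator $\mathcal A:L^2(V^{k-1})\to L^2(V)$. The squares of its singular values sum to at most $\beta^2$, so at most $\beta^2/\theta^2$ singular values exceed $\theta$. The corresponding unit singular functions on $V$ are bounded pointwise by $\beta/\theta$.

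Choose a partition $\mathcal P_0$ into $O(1)$ classes, on each of which each of these functions varies by at most $\theta/\beta$. For every refinement of $\mathcal P_0$, the operator $(I-\Pi)\mathcal A$ has norm at most $2\theta$. Averaging one argument at a time gives $\|a-\bar a\|_*\le2k\theta$.

Given $\mathcal P_j$, let $a_j$ be the function $a'$ for $\mathcal P_j$. Refine $\mathcal P_j$ to $\mathcal P_{j+1}$, still with $O(1)$ classes, so that $|a_j(u,T)-a_j(v,T)|\le\theta$ for all $T$ whenever $u,v$ are in the same class. Since $\sum_j\|a_{j+1}-a_j\|^2\le\beta^2$, some $j\le\beta^2/\theta^3$ has $\|a_{j+1}-a_j\|^2\le\theta^3$. Then the set
$$X=\{v:\ \|a_{j+1}(v,\cdot)-a_j(v,\cdot)\|>\theta\}$$
has at most $\theta n$ elements.

Our partition splits $V\setminus X$ according to $\mathcal P_{j+1}$, and $X$ according to $\mathcal P_{j+2}$. Any $u,v$ in the same class satisfy $\|a_{j+1}(u,\cdot)-a_{j+1}(v,\cdot)\|\le3\theta$.

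Let $\phi:V^{k-1}\to[-1,1]$ be constant on the boxes of this partition. On $(V\setminus X)^{k-1}$ it agrees with a $[-1,1]$-valued function constant on the boxes of $\mathcal P_{j+1}$. Hence
$$\big|\mathbf E_T\big(a(v,T)-a(u,T)\big)\phi(T)\big|\le3\theta+4k\beta\theta.$$
Average over $u$ in the class of $v$, and let $\phi$ be the sign of $(a'-\bar a)(v,\cdot)$. For small $\theta$ we obtain (1) and (2), with room for rounding errors. ∎

Suppose the classes have sizes $n_1,\dots,n_t$, and let $\xi_i$ be the mean of $x_v$ over the $i$-th class. If $G$ is a power series in $\xi$ and $U$ has $u_i$ vertices in the $i$-th class, then
$$[x^U]G=\prod_{i=1}^t\frac{u_i!}{n_i^{u_i}}\cdot[\xi_1^{u_1}\cdots\xi_t^{u_t}]G.\tag{3.1.1}$$
This lets us improve Cauchy's estimate by a factor of about $e^{-n}$.

**(3.2) Lemma.** *Fix $\beta,\varepsilon>0$. Let $h$ be a real form with kernel bounded by $\beta$. If $|h|\le\mu$ on $\mathbb T^V$, where $\mu\ge m$, then*
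$$\big|[x^V]e^h\big|\le(\mu/m)^me^{-(k-1)m+\varepsilon n}.$$

*Proof.* Choose $\sigma>0$ so small that $\sum_{j<\sigma n}\binom mj(2k\beta e^k)^j\le e^{\varepsilon n/2}$. Then choose $\eta$ so small that $2^m(k\eta)^{\sigma n}\le e^{-n}$. Apply Lemma 3.1 and expand
$$[x^V]h^m=\sum_j\binom mj[x^V]\,\bar h^{m-j}(h-\bar h)^j.$$
On $\mathbb T^V$ we have $|h-\bar h|\le k\eta\mu$, and $|\bar h|\le\mu$ by the maximum principle. By Cauchy's estimate, the terms with $j\ge\sigma n$ contribute at most $\mu^me^{-n}$.

Now let $j<\sigma n$. The absolute values of the coefficients of $(h-\bar h)^j$ sum to at most $(2k\beta\mu)^j$. For $u_i\le n_i$ we have $u_i!/n_i^{u_i}\le en\,e^{-u_i}$. So (3.1.1) and Cauchy's estimate in $\xi$ give
$$\big|[x^U]\bar h^{m-j}\big|\le(en)^te^{-n+kj}\mu^{m-j}\qquad\text{for }|U|=n-kj.$$
These terms therefore contribute at most $(en)^t\mu^me^{-n+\varepsilon n/2}$. It remains to divide by $m!\ge(m/e)^m$. ∎

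## 4. Moment equations

Put $y_v=x_v-1$. Call a polynomial of degree at most $k$ *diffuse* if, written in the variables $y$, its coefficients in each degree $j$ are $O(n^{-j})$. Call a polynomial of degree at most $k$ *$v$-diffuse* if it equals $q+y_vq'$ with $q,q'$ diffuse. In this section, degrees of terms refer to the variables $y$.

We consider linear functionals $L$ on $\mathbb C[x]$ with $L(1)=1$ which vanish on all multiples of each $x_v^2$. We assume that for all $u\in V$ and all polynomials $g$,
$$L\Big(\big((By)_u+Q_u+\tfrac1n\psi_u\big)g+\phi\,D_ug+\tfrac1n\sum_w\psi_{uw}D_wg\Big)=0,\tag{4.0.1}$$
where

- $B$ is a matrix such that $B-I$ has entries $O(1/n)$ and $B^{-1}$ has operator norm $O(1)$;
- $\phi$ is diffuse, and $Q_u,\psi_u,\psi_{uw}$ are $u$-diffuse;
- $Q_u$ has no terms of degree below 2.

These are equations of Schwinger–Dyson type. We solve them by contraction, in the spirit of the work of Liebenau and Wormald [LW24] on degree sequences.

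**(4.1) Lemma.** *There is $K\ge2$, depending only on $k$ and the implied constants above, with the following property. Fix $0<\delta\le K^{-8}/2$ and suppose that*
$$|L(y^R)|\le(2K)^{-|R|}\qquad\text{whenever }\ \delta n<|R|\le\delta n+k.\tag{4.1.1}$$
*Let $q$ be diffuse.*

1. *Let $T\subset V$ with $|T|\le2$. Then $L(y^Tq)=O(n^{-1})$ if $y^Tq$ has no constant term, and $L(y^Tq)=O(n^{-2})$ if it has no terms of degree below 3.*
2. *For $2^{-\delta n/2}\le\epsilon<1$, one can compute $L(q)$ within $\epsilon$ from the coefficients in (4.0.1), in time $(n/\epsilon)^{O(1)}$.*

*Proof. Step 1. Reduction.* Modulo $x_w^2$ we have $y_w^j\equiv(-1)^j(1-j-jy_w)$. So every polynomial reduces to a combination of square-free monomials $y^U$, without changing the value of $L$. The *mass* of a set of terms is the sum of the absolute values of their coefficients.

Let $1\le r\le n$ and $|T|\le r$, and let $p$ be diffuse and homogeneous of degree $j$. The reduction of $y^Tp$ involves only sets with $|T|-j\le|U|\le|T|+j$. We claim that for $s\ge0$,
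$$\text{the terms with }|U|\le|T|+j-s\text{ have mass }O\big((r/n)^{\lceil s/2\rceil}\big).\tag{4.1.2}$$
Indeed, in a monomial $y^Ty_{w_1}\cdots y_{w_j}$, call the index $\ell$ a repetition if $w_\ell\in T\cup\{w_1,\dots,w_{\ell-1}\}$. The monomials with $i$ repetitions have mass $O((r/n)^i)$. Each of them has at least $|T|+j-2i$ variables of exponent one, and these survive the reduction.

*Step 2. A recursion.* With $E=B-I$ we have $B^{-1}=I-E+EB^{-1}E$, so $B^{-1}-I$ has entries $O(1/n)$. Consequently, if each $p_u$ is $u$-diffuse, then $\sum_u(B^{-1})_{vu}p_u$ is $v$-diffuse.

Write $b_R=L(y^R)$. For $|R|=r\ge1$, pick $v\in R$ and put $R'=R\setminus v$. Take $g=y^{R'}$ in (4.0.1), multiply by $(B^{-1})_{vu}$ and sum over $u$. Note that $D_wg=y^{R'}+y^{R'\setminus w}$ for $w\in R'$, and $D_wg=0$ otherwise. We get
$$b_R=-L(y^{R'}Q)-\frac1nL(y^{R'}\psi)-\frac1n\sum_{w\in R'}L\big((y^{R'}+y^{R'\setminus w})\psi'_w\big).$$
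Here $Q,\psi,\psi'_w$ are $v$-diffuse, and $Q$ has no terms of degree below 2.

The first polynomial on the right has only terms of degree at least $r+1$. The other $O(r)$ polynomials carry the factor $1/n$ and have only terms of degree at least $r-2$. By (4.1.2),
$$b_R=\sum_{r-k-2\le|U|\le r+k}c_{RU}\,b_U,\tag{4.1.3}$$
where $\sum_U|c_{RU}|=O(1)$ and
$$\sum_{|U|=r-s}|c_{RU}|=O\big((r/n)^{\max(1,\lceil s/2\rceil)}\big)\qquad\text{for }s\ge0.\tag{4.1.4}$$

*Step 3. A maximum principle.* For $1\le j\le\delta n+k$, choose any numbers $\rho_j$ with $K\sqrt{j/n}\le\rho_j\le1/K$. Put $\omega_0=1$ and $\omega_j=\rho_1\cdots\rho_j$. For $1\le r=|R|\le\delta n$, (4.1.4) gives
$$\sum_U|c_{RU}|\frac{\omega_{|U|}}{\omega_r}=O\Big(\frac1K+\frac rn+\sum_{s=1}^{\min(r,k+2)}\frac{(r/n)^{s/2}}{\rho_r\cdots\rho_{r-s+1}}\Big)=O\Big(\frac1K\Big).$$
We fix $K$ so that the left side is at most $1/2$.

Now let $r\le\delta n$, and consider any numbers $b_R$ that satisfy (4.1.3) for $1\le|R|\le r$. The maximum of $|b_R|/\omega_{|R|}$ over $|R|\le r+k$ must then be attained at $R=\emptyset$ or at a set with $|R|>r$.

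Apply this to $b_R=L(y^R)$ with $r=\lfloor\delta n\rfloor$. For a given $1\le s\le r$, take $\rho_j=K\sqrt{j/n}$ for $j\le s$ and $\rho_j=1/K$ for $j>s$. By (4.1.1), sets $R$ of size $s$ satisfy
$$K^s|b_R|\le(K^4s/n)^{s/2}+2^{-\delta n}\le(s/n)^{s/4}+2^{-\delta n}.\tag{4.1.5}$$
By (4.1.1), this also holds for $r<s\le r+k$.

*Step 4. Proof of (1).* By (4.1.5), $b_R=O(n^{-|R|/2})$ for sets of bounded size. Substituting this in (4.1.3) and using (4.1.4), we get first $b_R=O(n^{-1})$ for $|R|=1$, and then $b_R=O(n^{-2})$ for $|R|=3$. Now (1) follows from (4.1.2).

*Step 5. Proof of (2).* We choose the cutoff as in [Yi26]. Let $r\ge k$ be the least integer with $(r/n)^{r/4}\le\epsilon/n$. Then $r\le\delta n$, and minimality gives $(n/r)^r\le n^k(n/\epsilon)^4$.

Consider the linear system (4.1.3) for $1\le|R|\le r$, with $b_\emptyset=1$ and with $b_U$ replaced by $0$ for $|U|>r$. It has at most $(en/r)^r=(n/\epsilon)^{O(1)}$ unknowns, and each equation can be written down in time $n^{O(1)}$. By Step 3 with all $\rho_j=1/K$, the system is a contraction and can be solved by iteration.

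Apply the maximum principle to the difference between its solution and the true $b_R$. By (4.1.5), this difference is at most $(r/n)^{r/4}+2^{-\delta n}=O(\epsilon/n)$. Since $L(q)$ is a combination of mass $O(1)$ of the $b_R$ with $|R|\le k$, part (2) follows. ∎

Our first application is to the generating function of all matchings, perfect or not. For a form $h$, let
$$M(h)=\sum_{U\subset V}[x^U]e^h=[x^V]\exp\Big(\sum_vx_v+h(x)\Big).$$

**(4.2) Lemma.** *Fix $\beta$. There is $\eta>0$ with the following property. Let $h$ be a complex form with kernel $a$, and put $g_v=\partial_vh(\mathbf 1)$. Suppose that $|a|\le\beta$, $\|a\|_*\le\eta$, and $|g_v|\le\eta$ for all $v$. Then $M(\tau h)\ne0$ for complex $|\tau|\le2$, and the branch of the logarithm that vanishes at $\tau=0$ satisfies*
$$\ln M(\tau h)=\tau h(\mathbf 1)+O\Big(1+\sum_v|g_v|^2\Big).\tag{4.2.1}$$
*Moreover, $M(h)$ can be computed with relative error $\epsilon$ in time $(n/\epsilon)^{O(1)}$.*

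*Proof.* The implied constants below do not depend on $\eta$. For vectors $c,c'$ of norm at most 2, the bounds on $a$ give
$$\max_v|\partial_vh(c)-\partial_vh(c')|=O(\|c-c'\|),\qquad\|\nabla h(c)-\nabla h(c')\|=O(\eta\|c-c'\|).$$
So for small $\eta$, the map $c\mapsto\big((1+\tau\partial_vh(c))^{-1}\big)_{v\in V}$ is a contraction of the ball $\|c-\mathbf 1\|\le10\|g\|$ into itself. Its fixed point $c$ can be found by iteration, and it satisfies $c_v=1+O(\eta)$ for all $v$.

Put $F(x)=\sum_vc_vx_v+\tau h(cx)$, so that $[x^V]e^F=c^VM(\tau h)$. Suppose for now that $|M(\tau h)|\ge e^{-n/2}$. Then $|[x^V]e^F|\ge e^{-n}$, and we define
$$L(p)=\frac{[x^V]\,p\,e^F}{[x^V]e^F}.$$

By the choice of $c$, we have $D_uF=x_u(1+q_u)$, where $q_u$ is diffuse with no constant term. The linear part of $D_uF-1$ is $(By)_u$, where
$$B-I=\big(\tau c_uc_v\,\partial_u\partial_vh(c)\big)_{u,v}.$$
This matrix has entries $O(1/n)$ and operator norm $O(\eta)$. So (1.9.1) gives (4.0.1), with $\phi=1$ and $\psi_u=\psi_{uw}=0$.

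Take $K$ from Lemma 4.1, and put $\delta=K^{-8}/2$ and $\Lambda=2Ke^{3/\delta}$. We apply (1.9.2) with $p_v=x_v$. We then use Cauchy's estimate, with $|x_v|=\Lambda$ for $v\in R$ and $|x_v|=1$ otherwise. For small $\eta$ this gives
$$\big|[x^V]y^Re^F\big|\le\Lambda^{-|R|}e^{n+O(\eta\Lambda^kn)}\le\Lambda^{-|R|}e^{2n}.$$
Hence (4.1.1) holds.

The polynomial $h(cx)/n$ is diffuse. By Lemma 4.1(1) and Taylor's formula,
$$\frac d{d\tau}\ln M(\tau h)=L\big(h(cx)\big)=h(c)+O(1)=h(\mathbf 1)+O(1+n\|g\|^2).$$
The right side is $O(1+\eta n)$, and $M(0)=1$. So for small $\eta$, the value $|M(\tau h)|$ cannot fall to $e^{-n/2}$ along any radius of the disc $|\tau|\le2$. This justifies our assumption and proves (4.2.1).

By (4.2.1) and Cauchy's estimate, the second derivative of $\ln M(\tau h)$ is $O(n)$ on $[0,1]$. We evaluate the first derivative by Lemma 4.1(2) at $O(n/\epsilon)$ equally spaced points, and form the Riemann sum. This works for $\epsilon\ge2^{-\delta n/3}$. For smaller $\epsilon$, dynamic programming over the subsets of $V$ computes $M(h)$ in time $2^{O(n)}=\epsilon^{-O(1)}$. ∎

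## 5. Proofs of Theorems 1.3 and 1.4

**(5.1) The idea of the proofs.** For Theorem 1.3, we move from $Z^0$ to $Z$ along a segment. The logarithmic derivative of the partition function is essentially a sum of second moments, which we find from Lemma 4.1. Aperiodicity and Lemma 3.2 supply the hypothesis (4.1.1). Since $[x^V]x_ve^f=0$ by divisibility, we first replace each variable $x_v$ by a form $\hat x_v$.

For Theorem 1.4, we split $f$ into $\bar f$, which depends on $O(1)$ class means, and a remainder covered by Lemma 4.2. This expresses $P(Z)$ as an integral of bounded dimension. The Gamma integral that we use appears for $k=2$ in [Yi26], with the uniform weight in place of $\bar f$. Integration over a low-rank part was used for Ising models in [K+22].

**(5.2) Proof of Theorem 1.3.**

*Step 1. The matrix $B=B(Z)$.* Let $\mathcal V$ be the span of the indicator vectors of $V_1,\dots,V_k$. The matrices $A$ and $J$ preserve $\mathcal V$ and agree on it, and $J$ vanishes on $\mathcal V^\perp$. So $B=I$ on $\mathcal V$, and $B=I+A$ on $\mathcal V^\perp$.

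For real $\theta$ we have $\theta^{\mathsf T}(I+A)\theta=\sum_Sz_S\big(\sum_{v\in S}\theta_v\big)^2$. Substitute $x_v=e^{i\varepsilon\theta_v}$ in the definition of aperiodicity and let $\varepsilon\to0$. We get $B\succeq\kappa B(Z^0)$ on $\mathcal V^\perp$. On that space $B(Z^0)$ is the scalar $(n-k)/(n-1)$ in the complete case and $1$ in the partite case. Hence $B\succeq(\kappa/2)I$.

The matrices $B$ and $B(Z^0)$ have the same trace. By the inequality of arithmetic and geometric means on $\mathcal V^\perp$, we get $\det B\le\det B(Z^0)\le1$. The entries of $B-I$ are $O(1/n)$, so
$$\ln\det B=\operatorname{tr}(B-I)+O\big(\operatorname{tr}(B-I)^2\big)=O(1).$$

*Step 2. The moment equations.* Let $\bar x$ and $\bar x_i$ be the means of $x_v$ over $V$ and over $V_i$. Put $\pi=\bar x_1\cdots\bar x_k$. For $v\in V_i$, put $\chi_v=\pi/\bar x_i$ and $\hat x_v=x_v\chi_v$. Define
$$\widehat L(g)=[x^V]\,g(\hat x)\,e^{f(x)}.$$
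Then $\widehat L(1)=P(Z)$, and $\widehat L$ vanishes on multiples of each $x_v^2$.

The substitution $x\mapsto\hat x$ turns $\bar x$ and each $\bar x_i$ into $\pi$. For $S\in H$, it turns $x^S$ into $\pi^{k-1}x^S$. Moreover,
$$D_u\pi=\frac{\hat x_u}m,\qquad D_u\hat x_w=\hat x_w\Big(I_{uw}+J_{uw}\frac{\hat x_u}\pi\Big).$$
So (1.9.1), applied to the polynomial $\pi^{k-1}g(\hat x)$, gives
$$\widehat L\Big((D_uf-\chi_u)\,g+\bar x^{k-1}D_ug+\bar x^{k-2}x_u\Big(\frac{k-1}m\,g+\sum_wJ_{uw}D_wg\Big)\Big)=0.\tag{5.2.1}$$
The polynomial $D_uf-\chi_u$ is $u$-diffuse, has no constant term in $y$, and has linear part $(By)_u$. Thus (5.2.1) has the form (4.0.1). Let $K$ be given by Lemma 4.1.

*Step 3. High moments.* We claim that for a sufficiently small fixed $\delta>0$,
$$|\widehat L(y^R)|\le(4K)^{-r}e^{-(k-1)m}\qquad\text{if }\ \delta n<r=|R|\le\delta n+k.\tag{5.2.2}$$
Put $\Lambda=4Ke^3$. Let $h$ be obtained from $f-\sum_{v\in R}\hat x_v$ by multiplying each variable $x_v$, $v\in R$, by $\Lambda$. By (1.9.2),
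$$|\widehat L(y^R)|=\Lambda^{-r}\big|[x^V]e^h\big|.$$
Only $O(r^2n^{k-2})$ monomials of degree $k$ have two or more factors from $R$. Hence on $\mathbb T^V$,
$$h=f-\sum_{v\in R}D_vf+\Lambda\sum_{v\in R}(D_vf-\hat x_v)+O(\Lambda^kr^2/n).$$

To bound $|h(x)|$, we may multiply $x$ by a scalar from $\mathbb T$ and assume that $f(x)\ge0$. Let $d^2$ be the mean of $|1-x^S|^2$ over $S\in H$, with $d\ge0$. By aperiodicity,
$$f(x)=m-\frac12\sum_Sz_S|1-x^S|^2\le m-\frac{\kappa md^2}2.$$

Next, $\hat x_v=\sum_{S\ni v}z^0x^S+O(1/n)$. Therefore
$$|D_vf-\hat x_v|\le\alpha\,\mathbf E|x^S-x^{S'}|+O(1/n),$$
where $S,S'$ are independent uniform edges containing $v$. Replace the factor $x_v$ in both monomials by $x_w$, where $w$ is uniform in the part of $v$. This does not change $|x^S-x^{S'}|$. Each new monomial is distributed as that of a uniform edge of $H$, up to total variation $O(1/n)$. So $|D_vf-\hat x_v|\le2\alpha d+O(1/n)$.

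Altogether, for small $\delta$,
$$|h(x)|\le m-\frac{\kappa md^2}2+r+2\alpha\Lambda rd+O\Big(\frac{\Lambda^kr^2}n\Big)\le m+r+O\Big(\frac{\Lambda^kr^2}n\Big)\le m+2r.$$
Lemma 3.2 with $\varepsilon=\delta$ gives $|[x^V]e^h|\le e^{3r-(k-1)m}$. This proves (5.2.2).

*Step 4. Second moments.* Suppose for now that
$$P(Z)\ge n^{-1}e^{-(k-1)m}.\tag{5.2.3}$$
By (5.2.2), Lemma 4.1 applies to $L=\widehat L/P(Z)$. Put $\Gamma_{uv}=L(y_uy_v)$. Then $\Gamma_{uv}=O(1/n)$ for $u\ne v$, and $\Gamma_{vv}=-1-2L(y_v)=-1+O(1/n)$. So $(B\Gamma)_{vv}=-1+O(1/n)$.

For $u\ne v$, take $g=y_v$ in (5.2.1). Writing $D_uf-\chi_u=(By)_u+Q_u$, we get
$$(B\Gamma)_{uv}=-L(y_vQ_u)-\frac{k-1}mL(\bar x^{k-2}x_uy_v)-J_{uv}L(\bar x^{k-2}x_ux_v)=-J_{uv}+O(n^{-2}),$$
by Lemma 4.1(1). Thus
$$B\Gamma=-I-J+E,\qquad\text{where }\sum_{u,v}|E_{uv}|=O(1).\tag{5.2.4}$$

*Step 5. Interpolation.* The weights $Z_t=(1-t)Z^0+tZ$, $0\le t\le1$, are $k$-stochastic, $\alpha$-bounded and $\kappa$-aperiodic. So Steps 1–4 apply to them uniformly. Let $f,B,\widehat L$ now refer to $Z_t$, and let a dot denote $d/dt$. Put
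$$G(t)=\widehat L(\bar x^{k-1})=[x^V]\pi^{k-1}e^f,\qquad\text{so that}\qquad\dot G=\widehat L(\dot f).$$

The polynomial $\dot f/n$ is diffuse. Since all $Z_t$ are $k$-stochastic, $\dot f$ has no constant or linear terms in $y$. Its quadratic part is $\frac12\sum_{u,v}\dot B_{uv}y_uy_v$. Also, $\dot B$ vanishes on $\mathcal V$, so $\dot BB^{-1}J=0$. The entries of $\dot BB^{-1}$ are $O(1/n)$.

Suppose $Z_t$ satisfies (5.2.3). Lemma 4.1(1) gives $G=(1+O(1/n))P(Z_t)$. Together with (5.2.4), it also gives
$$L(\dot f)=\frac12\operatorname{tr}(\dot B\Gamma)+O(1/n)=-\frac12\operatorname{tr}(\dot BB^{-1})+O(1/n).$$
The last trace is $O(1)$ and equals the derivative of $\ln\det B$. Therefore
$$\frac d{dt}\ln\big(G\sqrt{\det B}\big)=O(1/n).\tag{5.2.5}$$

It remains to treat $t=0$. In the partite case, $B(Z^0)=I$ and $P(Z^0)=(m!/m^m)^{k-1}$. In the complete case,
$$\det B(Z^0)=\Big(\frac{n-k}{n-1}\Big)^{n-1}=e^{-(k-1)}\big(1+O(1/n)\big),$$
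$$P(Z^0)=\frac{n!}{(k!)^m\,m!}\binom{n-1}{k-1}^{-m}=\sqrt k\;e^{(k-1)/2}e^{-(k-1)m}\big(1+O(1/n)\big).$$
In both cases, Stirling's formula gives the theorem for $Z^0$.

By (5.2.5), the formula of the theorem holds uniformly on any interval $[0,t_1]$ on which (5.2.3) holds. It then gives $P(Z_{t_1})\ge\frac12e^{-(k-1)m}$, which is strictly stronger than (5.2.3). By continuity, we may take $t_1=1$. ∎

**(5.3) Proof of Theorem 1.4.** The kernel $a$ of $f$ is non-negative and $O(1)$, and $k\,\mathbf E_Ta(v,T)=1$ for every $v$. Apply Lemma 3.1 with a small constant $\eta$, to be chosen below. Let $n_1,\dots,n_t\ge1$ be the sizes of the classes, and put $h=f-\bar f$. We identify $\lambda\in\mathbb C^t$ with the corresponding vector on $V$ that is constant on classes, and we put $h_\lambda(x)=h(\lambda x)$.

*Step 1. A moment problem.* For each integer $N\ge1$, we construct a complex measure $\nu_N$ on the disc $|s|\le e^2$ such that
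$$\int s^j\,d\nu_N(s)=e^N\frac{(N-j)!}{N^{N-j}}=Ne^N\int_0^\infty\sigma^{N-j}e^{-N\sigma}d\sigma\qquad\text{for }0\le j\le N.$$
Under the substitution $s=1/\sigma$, the range $\sigma\ge e^{-2}$ gives the density
$$Ns^{-2}\big(s^{-1}e^{1-1/s}\big)^N\qquad\text{on }(0,e^2].$$
The range $\sigma<e^{-2}$ contributes numbers $0\le\tau_j\le Ne^{-N+2j}$. These are the moments of the density $\sum_{j=0}^N\tau_js^{-j}$ with respect to the uniform probability measure on the circle $|s|=e^2$. Let $\nu_N$ be the sum of the two measures.

The function $s^{-1}e^{1-1/s}$ has a unique, non-degenerate maximum, equal to $1$, at $s=1$. It vanishes to infinite order at $0$. Hence, for an absolute constant $c>0$, both densities and their first derivatives are
$$O\big(N^3e^{-cN|s-1|^2}\big).\tag{5.3.1}$$

*Step 2. An integral formula.* We have
$$P(Z)=\sum_{U\subset V}[x^U]e^h\cdot[x^{V\setminus U}]e^{\bar f}.$$
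Let $\nu=\nu_{n_1}\times\dots\times\nu_{n_t}$, and let $d\xi$ be the uniform probability measure on $\mathbb T^t$. Note that $\bar f(\xi)=f(\xi)$ for $\xi\in\mathbb T^t$. By (3.1.1) and Step 1,
$$[x^{V\setminus U}]e^{\bar f}=e^{-n}\iint e^{f(\xi)}\,\frac{(s\xi)^U}{\xi^V}\,d\nu(s)\,d\xi.$$
Summing over $U$, we obtain
$$e^{(k-1)m}P(Z)=\iint\frac{e^{f(\xi)-m}}{\xi^V}\,M(h_{s\xi})\,d\nu(s)\,d\xi.\tag{5.3.2}$$

*Step 3. The size of the integrand.* Until $\eta$ is fixed, implied constants do not depend on $\eta$ or $t$. Let $\lambda\in\mathbb C^t$ with all $|\lambda_i|\le8$. The kernel of $h_\lambda$ is $O(1)$, and its norm $\|\cdot\|_*$ is $O(\eta)$. Also $h_\lambda(\mathbf 1)=0$.

Since $\mathbf E_T(a'-\bar a)(v,T)=0$ for every $v$, we can write
$$g_v:=\partial_vh_\lambda(\mathbf 1)=k\,\mathbf E_T\,(a'-\bar a)(v,T)\,(\lambda_v\lambda^T-1).$$
By Lemma 3.1(2), $g_v=O(\eta)$. So Lemma 4.2 applies to $h_\lambda$ when $\eta$ is small.

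By the Cauchy–Schwarz inequality and Lemma 3.1(2),
$$|g_v|^2\le k^2\eta\;\mathbf E_T\,(a'+\bar a)(v,T)\,|\lambda_v\lambda^T-1|^2.$$
Since $\lambda$ is constant on classes, summing over $v$ gives
$$\sum_v|g_v|^2\le2k^2\eta\sum_Sz_S|\lambda^S-1|^2.$$

Now let $\lambda=s\xi$, and put $D=\sum_Sz_S|\xi^S-1|^2$. We have $|\lambda^S-1|^2=O\big(|\xi^S-1|^2+\sum_{v\in S}|s_v-1|^2\big)$. Since $Z$ is $k$-stochastic, (4.2.1) yields
$$|\ln M(h_{s\xi})|\le O(1)+O(\eta)\Big(D+\sum_in_i|s_i-1|^2\Big).$$
On the other hand, $|e^{f(\xi)-m}|=e^{-D/2}$. Fix $\eta$ so that the factor $O(\eta)$ above is at most $\min(c,1/2)$. By (5.3.1), the integrand in (5.3.2), including the density of $\nu$, is then at most $n^{O(1)}$ in absolute value.

*Step 4. The algorithm.* The function $\ln M(h_\lambda)$ is analytic and $O(n)$ on the polydisc of radius $8>e^2$. So its first derivatives are $O(n)$ on the domain of integration. The same holds for $f(\xi)$. By (5.3.1) and Step 3, the first derivatives of the integrand are therefore also at most $n^{O(1)}$.

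The domain of integration is a union of $2^t$ products of $2t$ intervals and circles, and $t=O(1)$. So a Riemann sum with $(n/\epsilon)^{O(1)}$ nodes approximates (5.3.2) within $\epsilon/2$. At each node, Lemma 4.2 computes $M(h_{s\xi})$ with relative error $\epsilon n^{-O(1)}$ in time $(n/\epsilon)^{O(1)}$, and the other factors are explicit. By Step 3, these errors contribute at most $\epsilon/2$ in total. ∎
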